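# Extended reach for long-lived dark photons from hidden radiation at a Z factory

Claude

*Autonomous unpublished manuscript*

**Abstract.** A long-lived dark photon can be produced without suppression by its small mixing parameter $\epsilon_1$ if it is radiated by a hidden fermion. So far this channel has been studied at the LHC. We show that the tracker of a $Z$ factory probes it considerably further. We compute the dark photon spectrum with full mass dependence, and we derive an upper bound on the number of decays in any LHC decay volume, valid to all orders in the hidden gauge coupling. For the benchmark of Du, Fang, Liu and Tran and dark photon masses of 2–30 GeV, $6\times10^{12}$ $Z$ bosons give five decays down to $\epsilon_1\simeq(2\text{–}4)\times10^{-11}$. This is about 500 times below the published FACET projections. The lifetime reach is at least 23 times that of the 100 m MATHUSLA and 330 times that of its current 40 m design. If only dilepton decays are used, with realistic efficiencies, and the LHC detectors remain perfect, the factors are at least 2.3 and 33. Backgrounds are estimated from published results.

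## I. Introduction

Long-lived particles appear in many extensions of the standard model (SM) and have prompted a series of dedicated detector proposals at the LHC [1]. A standard example is the dark photon $A'$ [2], which couples to SM fermions through

$$e\,\epsilon\,Q_f\,A'_\mu\,\bar f\gamma^\mu f. \tag{1}$$

If this is its only interaction, a long lifetime implies a small production rate.

Du, Liu and Tran [3] removed this link by letting a hidden fermion $\psi$ radiate the dark photon (DP). Du, Fang, Liu and Tran [4] then showed that this hidden radiation (HR) greatly extends the reach of FACET, MATHUSLA and CMS-MTD. For DP masses of 2–10 GeV they found that FACET probes mixings down to $(1\text{–}2)\times10^{-8}$. The latest study is by Chen and Tran [5], who treat a related model with the smaller MATHUSLA now proposed [6]. They find that it reaches a branching ratio of $2\times10^{-7}$ for $Z$ decay to hidden fermions.

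Most of the fermions in these studies come from $Z$ decays, which suggests looking at a $Z$ factory such as FCC-ee [7]. Prompt DPs with missing energy in $Z$ decays were considered in Ref. [8]. Simulations of long-lived neutralinos have shown that a $Z$ factory can outperform the LHC far detectors [9]. The work closest to ours is that of Loi and Tran [10], on two dark vectors from a two-body $Z$ decay. We adopt their detector model and background estimates. We know of no $Z$ factory study of long-lived DPs from HR.

In this paper we obtain that sensitivity analytically. We also derive a bound on the HR signal in an arbitrary LHC decay volume. At long lifetimes the hidden sector enters the bound and the $Z$ factory signal through the same factor, so their comparison does not depend on a shower model. We find that the $Z$ factory region contains the regions of FACET, FASER(2) and MATHUSLA at every mass we evaluate, and extends beyond them at both ends.

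Section II recalls the model and section III describes the detectors. The DP spectrum is computed in section IV and the signal rate in section V. Section VI gives the sensitivities. The LHC bound is derived in section VII, and section VIII is a summary.

## II. The model and its parameter space

The hidden sector of Refs. [3,4] has two Abelian gauge bosons, $X$ and $C$, and a Dirac fermion $\psi$. In unitary gauge,

$$\mathcal L\supset-\frac{m_1^2}{2}(X_\mu+\epsilon_1B_\mu)^2-\frac{m_2^2}{2}(C_\mu+\epsilon_2B_\mu)^2+\bar\psi\gamma^\mu\psi\,(g_FX_\mu+g_WC_\mu), \tag{2}$$

where $B_\mu$ is the hypercharge field. The DP is mostly $X$, with $\epsilon\simeq0.27\epsilon_1/e$. We write $m\equiv m_{A'}$, $M\equiv m_\psi$ and $\alpha_F=g_F^2/4\pi$.

We use the first benchmark of Ref. [4]: $M=15$ GeV, $m_2=700$ GeV, $g_F=1.5$, $g_W=1$ and $\epsilon_2=0.01$. We consider $2\ \text{GeV}\le m<2M$, where HR is the only relevant source of DPs [4] and $A'\to\psi\bar\psi$ is closed. The entry "30 GeV" below means the limit $m\to2M$.

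Integrating out $C$ gives $\psi$ a vector coupling to the $Z$ of size $v_Z=g_W\epsilon_2s_W/(1-m_Z^2/m_2^2)$. With $s_W^2=0.2234$, the Born branching ratio for $Z\to\psi\bar\psi$ is

$$\mathcal B=\frac{v_Z^2m_Z}{12\pi\Gamma_Z}\sqrt{1-\frac{4M^2}{m_Z^2}}\left(1+\frac{2M^2}{m_Z^2}\right)=2.23\times10^{-5}\left(\frac{\epsilon_2}{0.01}\right)^2. \tag{3}$$

We convert between $\epsilon_1$ and the proper decay length $c\tau$ using the pairs of values quoted in Ref. [4]:

$$\epsilon_1^2\,c\tau\simeq(13,\ 4.9,\ 1.7)\times10^{-15}\ \text{m}\quad\text{for}\quad m=(2,\ 4,\ 10)\ \text{GeV}. \tag{4}$$

Above 10 GeV we scale this as $1/m$, which is accurate to about 10% away from narrow resonances. Since $\psi$ loops also generate mixing [2], $\epsilon_1$ is understood as the renormalized value that fixes the lifetime.

## III. An overview of the detectors

### A. LHC detectors

Let $r$ be the distance from the interaction point and $r_T$ the distance from the beam. We show in section VII that the long-lifetime signal in a decay volume $V$ is bounded in terms of the length

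$$G=\frac1{2\pi}\int_V\frac{dV}{r_T\,r}. \tag{5}$$

This is the hadron collider counterpart of the product of solid angle and thickness used for $e^+e^-$ machines in Ref. [11]. Three shapes are needed:

- A forward cylinder of radius $R$ between $z_1$ and $z_2$ has $G\le R\ln(z_2/z_1)$.
- A central cylinder of radius $R$ and half-length $Z$ has $G=2[R\,\text{arsinh}(Z/R)+Z\,\text{arsinh}(R/Z)]$.
- A box has $G=\int dx\,dy\,[\text{arsinh}(z_2/r_T)-\text{arsinh}(z_1/r_T)]/(2\pi r_T)$.

Table I lists the values. MATHUSLA100 denotes the geometry of Ref. [4] and MATHUSLA40 that of Ref. [5]. Every LHC detector is given 3 ab$^{-1}$, perfect efficiency and no background.

**Table I.** Decay volumes and exposures. At long lifetimes the signal is $N=\mathcal E\mathcal BW/c\tau$, with $W$ defined in Eq. (9). The exposures follow from Eqs. (13) and (23).

| Detector | Decay volume (m) | $G$ (m) | $\mathcal E$ (m) |
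|---|---|---|---|
| FASER2 | $r_T<1$, $475<z<480$ | 0.011 | $\le1.0\times10^{9}$ |
| FACET | $r_T<0.5$, $100<z<118$ | 0.083 | $\le7.6\times10^{9}$ |
| MATHUSLA40 | $[81,92]\times[-20,20]\times[70,110]$ | 0.26 | $\le2.4\times10^{10}$ |
| MATHUSLA100 | $[60,85]\times[-50,50]\times[68,168]$ | 3.75 | $\le3.45\times10^{11}$ |
| CMS-MTD | $0.2<r_T<1.17$, $\lvert z\rvert<3.04$ | 4.5 | $\le4.1\times10^{11}$ |
| $Z$ factory, ideal | $r_T>0.1$, $r<1.5$ | – | $\ge7.9\times10^{12}$ |
| $Z$ factory, dilepton | same | – | $\ge7.8\times10^{11}$ |

### B. The Z factory

FCC-ee is planned to deliver $N_Z=6\times10^{12}$ $Z$ bosons over four interaction points [7]. Following Ref. [10], we treat them as produced on the peak and accept vertices with $r_T>r_0=0.1$ m and $r<r_2=1.5$ m. The signal is a displaced vertex in an otherwise empty event. We consider two cases.

- **Ideal.** Every decay in the volume is counted. This is the treatment given to the LHC detectors.
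- **Dilepton.** Only $e^+e^-$ and $\mu^+\mu^-$ decays are counted. Both tracks must have $p>p_0=1$ GeV and $|\cos\theta|<0.95$, and the vertex efficiency is 0.6, as in Ref. [10].

As in Ref. [4], a point is within reach if at least five signal decays are expected.

## IV. The dark photon production

### A. Energy spectrum

At both colliders the hidden state is created by the conserved current $\bar\psi\gamma^\mu\psi$, with some invariant mass $Q$. Let $\omega$ and $k$ be the DP energy and momentum in the rest frame of that state. Let $f(\omega)\,d\omega$ be the mean number of DPs per Born pair.

Radiation of a massive vector from massive fermions has been treated in QED [12], and collinear approximations for DPs are given in Ref. [13]. Slow, wide-angle DPs matter most for us, so we derive the full leading-order expression.

Denote the four-momenta of $\psi$, $\bar\psi$ and $A'$ by $p_1$, $p_2$ and $p_3$. Define

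$$a=(p_1+p_3)^2-M^2,\qquad b=(p_2+p_3)^2-M^2,\qquad P^2=(p_1+p_2)^2=Q^2+m^2-2Q\omega,$$

and $S=Q^2+2M^2$, $\mu^2=m^2+2M^2$. Current conservation lets us replace both polarization sums by $-g^{\mu\nu}$. The squared amplitude is then $8g_F^2T$, where the two squared diagrams and their interference give

$$T=\frac{ab-2M^2a-S\mu^2}{a^2}+\frac{ab-2M^2b-S\mu^2}{b^2}+\frac{2[(S+m^2)(P^2-2M^2)+M^2(a+b)]}{ab}. \tag{6}$$

The terms in $M^2/a$ and $M^2/b$ cancel. The Born squared amplitude is $4S$. The two phase spaces are $da\,db/(128\pi^3Q^2)$ and $\beta/8\pi$, with $\beta=\sqrt{1-4M^2/Q^2}$. Hence

$$dn=\frac{\alpha_F}{2\pi}\,\frac{T\,da\,db}{\beta Q^2S}. \tag{7}$$

Let $t$ be the cosine of the angle between $\psi$ and the DP in the $\psi\bar\psi$ rest frame. Then

$$a,b=Q\omega(1\mp ut),\qquad u=\frac k\omega\sqrt{1-\frac{4M^2}{P^2}},\qquad da\,db=2Q^2u\,\omega\,d\omega\,dt.$$

Integration over $t$ gives $f=2\alpha_FF/(\pi\beta\omega)$, with

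$$F=\left[\frac{(S+m^2)(P^2-2M^2)}{Q^2S}+\frac{2\omega^2}{S}\right]\ln\frac{1+u}{1-u}-2u\left[\frac{\mu^2}{Q^2(1-u^2)}+\frac{\omega^2}{S}\right], \tag{8}$$

for $m\le\omega\le\omega_{\max}=(Q^2+m^2-4M^2)/2Q$. For $m=0$ and small $\omega$ this reduces to the soft photon factor of QED.

### B. Weighted multiplicity

A long-lived DP decays within a given distance with probability proportional to $m/k$. We therefore need two moments of the spectrum:

$$\bar n=\int d\omega\,f,\qquad W=\int d\omega\,f\,\frac mk=\frac{2\alpha_F}{\pi\beta}\int_0^{\chi_{\max}}F\,d\chi. \tag{9}$$

Here $\omega=m/\cos\chi$, so that $\sin\chi$ is the DP velocity and $\tan\chi=k/m$.

Unlike $\bar n$, the moment $W$ stays finite as $m\to0$. In that limit

$$F\to\tfrac12(1+\beta^2)\ln\frac{1+u}{1-u}-\frac{(1-\beta^2)u}{1-u^2},\qquad u=\beta\sin\chi.$$

Set $\beta=\sin\chi_0$ and use $\int_0^{\pi/2}d\chi\,\sin\chi/(1-u^2)=\chi_0/(\sin\chi_0\cos\chi_0)$. This gives the second term directly, and the first after an integration over $\beta$:

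$$W\to\frac{2\alpha_F}{\pi}\left[\frac{1+\beta^2}{\beta}\int_0^{\chi_0}\frac{x\,dx}{\sin x}-\chi_0\cot\chi_0\right]. \tag{10}$$

For the benchmark at $Q=m_Z$ this equals 0.26.

For finite $m$, Table II lists $F$ at $\chi_j=j\chi_{\max}/8$. Since $F$ vanishes at both ends, the trapezoidal rule gives $W=0.1207\,(\chi_{\max}/8)\sum_jF_j$. This underestimates $W$ by up to about 6%, because $F$ falls as a square root at the upper end. For $\bar n$ we subdivided the last interval.

**Table II.** The spectrum at $Q=m_Z$ and $M=15$ GeV. The quantity $n_s$ is defined in section VI.

| $m$ (GeV) | $\chi_{\max}$ | $F_1,\dots,F_7$ | $W$ | $\bar n$ | $n_s$ |
|---|---|---|---|---|---|
| 2 | 1.522 | .305, .614, .929, 1.249, 1.558, 1.797, 1.771 | 0.189 | 0.48 | 0.181 |
| 4 | 1.472 | .279, .560, .842, 1.118, 1.368, 1.524, 1.399 | 0.158 | 0.31 | 0.137 |
| 10 | 1.326 | .213, .422, .622, .802, .937, .977, .817 | 0.096 | 0.124 | 0.065 |
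| 20 | 1.085 | .128, .251, .361, .450, .502, .496, .400 | 0.042 | 0.036 | 0.0186 |
| 30 | 0.853 | .069, .135, .191, .233, .253, .244, .194 | 0.017 | 0.0098 | 0.0045 |

### C. Angular distribution

Let $D_{ij}$ be the real part of the spin density matrix of the current, with $\text{tr}\,D=1$. Rotational invariance and the parity of the hidden interaction imply, to all orders in $g_F$,

$$\frac{dn}{d\omega\,d\Omega}=\frac3{4\pi}\left[\frac{f_T}{2}(1-\hat k\cdot D\hat k)+f_L\,\hat k\cdot D\hat k\right], \tag{11}$$

with $f_{T,L}\ge0$ and $f_T+f_L=f$.

At an $e^+e^-$ collider $D=\text{diag}(\frac12,\frac12,0)$. The distribution in $\cos\theta$ is then a mixture of $\frac38(1+\cos^2\theta)$ and $\frac34\sin^2\theta$. For any such mixture,

$$\left\langle\frac1{\sin\theta}\right\rangle\le\frac{9\pi}{16},\qquad\text{Prob}(|\cos\theta|<c)\ge A(c)\equiv\frac{3c+c^3}{4}. \tag{12}$$

At the LHC the Lam–Tung relation holds through $O(\alpha_s)$ [14]. It states that $D$ has eigenvalue $\frac12$ along the normal to the production plane. The other two eigenvalues are non-negative and sum to $\frac12$. Thus no eigenvalue exceeds $\frac12$ at either collider, and Eq. (11) is at most $\frac32f/4\pi$.

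The same factor applies to more exclusive final states. A fixed configuration has weight $\text{tr}(DH)$, where $H$ is a positive tensor that rotates with the configuration. This weight is at most $\frac12\text{tr}H$, and its average over rotations is $\frac13\text{tr}H$. Orientations are therefore distributed with at most $\frac32$ times the uniform density. The antisymmetric part of the density matrix drops out because our cuts are symmetric under reversal of the beam axis.

### D. Uncertainties

We expect corrections to Eq. (8) of relative size $(\alpha_F/\pi)\ln(Q^2/M^2)\simeq20\%$. These would move the lower edge in $\epsilon_1$ by about 10%.

As a check, Eq. (8) gives $\bar n=0.64$ on the peak for $M=10$ GeV and $m=2$ GeV. Ref. [4] finds 0.42 after averaging over $Q$. Roughly half of that sample comes from photon exchange near threshold and radiates less, so the two values are compatible.

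## V. Analysis

### A. Decay probability

At the $Z$ factory a DP has decay length $\lambda=c\tau\,k/m$. It decays in the accepted volume with probability $e^{-r_0/(\lambda\sin\theta)}-e^{-r_2/\lambda}$, whenever this is positive.

Let $\zeta$ bound the probability of failing the angular cuts on the tracks, and let $\xi(\omega)$ be the remaining efficiency. The ideal case has $\zeta=0$ and $\xi=1$. For long lifetimes we expand the exponentials and use Eq. (12):

$$N\simeq\frac{\mathcal E\mathcal BW}{c\tau},\qquad\mathcal E\ge N_Z\,\bar\xi\left[(1-\zeta)r_2-\frac{9\pi}{16}r_0\right]. \tag{13}$$

Here $\bar\xi$ is the average of $\xi$ with weight $F\,d\chi$. DPs with $k/m>0.15$ supply over 94% of $W$. Equation (13) is therefore accurate to 15% at $c\tau=100$ m, and its error is negligible for $c\tau\gtrsim10^4$ m.

For arbitrary lifetimes we keep only the directions with $|\cos\theta|<c_1$. These cross the whole shell between $r_1=r_0/\sqrt{1-c_1^2}$ and $r_2$, so for any $c_1$

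$$N\ge N_Z\mathcal B\,[A(c_1)-\zeta]\int d\omega\,f\,\xi\left(e^{-r_1/\lambda}-e^{-r_2/\lambda}\right). \tag{14}$$

### B. Lepton acceptance

The cones $|\cos\theta|>0.95$ cover 5% of the sphere. By section IV C, each lepton enters them with probability at most 0.075, whatever its energy. Hence we may take $\zeta=0.15$.

Neglecting lepton masses, the lepton momenta are $(\omega\pm k\cos\theta^*)/2$, where $\theta^*$ is the decay angle. Both exceed $p_0$ if $|\cos\theta^*|<c_0=\min[1,(\omega-2p_0)/k]$. The distribution of $\cos\theta^*$ is again a mixture of the kind in Eq. (12), so

$$\xi\ge0.6\,\text{BR}_{\ell\ell}\,A(c_0),\qquad c_0\ge\sqrt{1-4p_0^2/m^2}. \tag{15}$$

From the measured hadronic $R$ ratio [15] we take $\text{BR}_{\ell\ell}=0.45$ at 2 GeV and 0.28 at the higher masses. Equation (15) then gives $\bar\xi\ge0.136$ at 4 GeV and $\bar\xi\ge0.163$ from 10 GeV upward.

At 2 GeV one has $c_0=\tan(\chi/2)$. The nodes of Table II give an average $A(c_0)$ of 0.44, so $\bar\xi\ge0.119$.

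The bracket in Eq. (13) is 1.32 m in the ideal case and 1.10 m in the dilepton case. The resulting exposures are those of Table I.

### C. Backgrounds

Ref. [10] estimates the single-vertex background in this volume after a veto on prompt tracks. It accepts hadronic vertices above 2 GeV and lepton pairs above 0.6 GeV. It finds 0.002 events from weak decays and about $2\times10^4$ from hadronic interactions in the material. The ideal case is thus a like-for-like comparison with the LHC projections. It is not a demonstrated sensitivity for hadronic decays.

In the dilepton case both hadrons from such an interaction must be misidentified. A rate of 1% per track leaves about two events over the whole mass range. One can further require exactly two tracks, a mass peak, and a pair momentum that points to the interaction point.

We therefore expect the five-event criterion to apply to this case. This is an estimate, since cosmic rays, beam backgrounds and high-mass photon conversions need a detector study. Section VI states how much background the conclusions tolerate.

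## VI. Result

**Long lifetimes.** Setting $N=5$ in Eq. (13) gives $c\tau_{\max}=\mathcal E\mathcal BW/5$. For $m=(2,4,10,20,30)$ GeV,

$$c\tau_{\max}\simeq\begin{cases}(67,\ 56,\ 34,\ 15,\ 6.0)\times10^5\ \text{m}&\text{ideal},\\ (6.6,\ 6.3,\ 4.6,\ 2.0,\ 0.81)\times10^5\ \text{m}&\text{dilepton}.\end{cases} \tag{16}$$

The FACET values at the first three masses are 30, 25 and 10 m [4]. In the comparison with the LHC bound, $\mathcal B$ and $W$ cancel, and Table I gives

$$\frac{c\tau_{\max}}{c\tau_{\max}^{\rm MATHUSLA100}}\ge\begin{cases}23&\text{ideal},\\2.3&\text{dilepton},\end{cases}\qquad\frac{c\tau_{\max}}{c\tau_{\max}^{\rm MATHUSLA40}}\ge\begin{cases}330&\text{ideal},\\33&\text{dilepton}.\end{cases} \tag{17}$$

**Short and intermediate lifetimes.** Keep only the DPs with $25<k<30$ GeV. For all five masses this slice has $F>0.15$, $\int d\omega/\omega>0.082$ and $\xi\ge0.136$. It contains at least $1.5\times10^{-3}$ DPs per pair. With $c_1=0.6$, Eq. (14) gives in the dilepton case

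$$N\ge9.5\times10^3\,\min_k\left(e^{-0.125\,\text{m}/\lambda}-e^{-1.5\,\text{m}/\lambda}\right).$$

The bracket has a single maximum in $\lambda$. At $\lambda=1.75$ cm and at $\lambda=2500$ m it gives $N>5$, so $N>5$ throughout

$$0.7\ \text{mm}\le\frac{c\tau}{m/\text{GeV}}\le80\ \text{m}.$$

This range overlaps the range in which Eq. (13) applies. The sensitivity therefore has no gap up to $c\tau_{\max}$.

FACET, FASER(2) and MATHUSLA all lie at least 90 m from the interaction point, and no DP at the LHC has more than 7 TeV. For $c\tau\le0.7\,\text{mm}\times m/\text{GeV}$, a DP reaches them with probability below $e^{-18}$. Fewer than $10^7$ DPs are produced in the benchmark, so these detectors see less than one decay.

Together with Eq. (17), this shows that the $Z$ factory interval contains the interval of each of these detectors, even in the dilepton case. Table III gives the edges in $\epsilon_1$.

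**Table III.** Reach in $\epsilon_1$, in units of $10^{-10}$, for $\epsilon_2=0.01$. The MATHUSLA entries are bounds on the lower edge, evaluated with the $W$ of Table II. The upper edge holds for both $Z$ factory cases.

| $m$ (GeV) | FACET [4] | MATHUSLA40 | MATHUSLA100 | Lower edge, dilepton | Lower edge, ideal | Upper edge |
|---|---|---|---|---|---|---|
| 2 | 210–5500 | $\ge8.1$ | $\ge2.1$ | 1.4 | 0.44 | $\ge3.0\times10^4$ |
| 4 | 140–2300 | $\ge5.4$ | $\ge1.4$ | 0.88 | 0.30 | $\ge1.3\times10^4$ |
| 10 | 130–750 | $\ge4.1$ | $\ge1.1$ | 0.61 | 0.22 | $\ge4900$ |
| 20 | none | $\ge4.3$ | $\ge1.1$ | 0.65 | 0.24 | $\ge2500$ |
| 30 | none | $\ge5.6$ | $\ge1.5$ | 0.83 | 0.31 | $\ge1600$ |

**The production coupling.** The gain is larger when each experiment is taken near its best lifetime. Choose $c\tau=0.5$ m and $c_1=\sqrt3/2$, so that $r_1=0.2$ m and $A(c_1)=0.81$. With $\xi=1$, the integral in Eq. (14) is the quantity $n_s$ of Table II, evaluated on the same nodes. In the dilepton case it is at least $\bar\xi n_s$.

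Table IV compares the resulting reach in $\epsilon_2$ with the bound for MATHUSLA100 at any lifetime. In branching ratio the improvement is at least 1300 in the ideal case and 130 in the dilepton case. At 2 GeV the two cases reach $\mathcal B=6\times10^{-12}$ and $6\times10^{-11}$. The reach reported for CMS-MTD is $\epsilon_2\simeq10^{-3}$ at $m=6$ GeV [3].

**Table IV.** Smallest $\epsilon_2$ giving five decays, in units of $10^{-5}$.

| $m$ (GeV) | 2 | 4 | 10 | 20 | 30 |
|---|---|---|---|---|---|
| MATHUSLA100, any $c\tau$ | $\ge19$ | $\ge23$ | $\ge37$ | $\ge69$ | $\ge130$ |
| $Z$ factory, dilepton | 1.6 | 1.7 | 2.3 | 4.3 | 8.7 |
| $Z$ factory, ideal | 0.50 | 0.58 | 0.85 | 1.6 | 3.2 |

**Tolerance to background.** Suppose that $N_b$ background events remain in the mass window, and require $2\sqrt{N_b}$ signal events in place of five. The dilepton search then still exceeds:

- the lifetime bound for MATHUSLA100 if $N_b\lesssim30$;
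- the lifetime bound for MATHUSLA40 if $N_b\lesssim6\times10^3$;
- the branching ratio bound for MATHUSLA100 if $N_b\lesssim10^5$.

The last number is larger than the entire single-vertex background of Ref. [10] before lepton identification.

We note that with only $10^7$ $Z$ bosons, fewer than LEP recorded, Eq. (14) gives about 30 (12) decays at $c\tau=0.5$ m for $m=2$ (10) GeV. These points lie inside the FACET region for 3 ab$^{-1}$. We have not recast any LEP search and claim no exclusion.

## VII. Upper bound on the number of events in LHC detectors

Ref. [4] compared far detectors by assuming an isotropic flux. Here we use boost invariance along the beam to obtain an inequality. Let $y$ and $q_T$ be the rapidity and transverse momentum of the hidden state, and define

$$\sigma'(Q)=\int d^2q_T\,\max_y\frac{d\sigma(pp\to\psi\bar\psi)}{dQ\,dy\,d^2q_T}, \tag{18}$$

where the cross section is taken at zeroth order in $g_F$. Let $r_T^{\min}$ be the smallest distance of $V$ from the beam. We show that for integrated luminosity $L$, any volume and any lifetime,

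$$N\le\frac32\,LG\int dQ\,\sigma'(Q)\,\min\left\{\frac{\pi W(Q)}{2c\tau},\ \frac{\bar n(Q)}{\mathrm e\,r_T^{\min}}\right\}, \tag{19}$$

where $\mathrm e=2.718\ldots$ The derivation holds for the exact spectrum $f$ and has four steps.

First, replace the angular distribution by $\frac32f/4\pi$, using section IV C, and replace the cross section by its maximum over $y$. Both changes can only increase $N$. The resulting source is isotropic in its rest frame and uniform in $y$.

Second, consider a DP with laboratory transverse momentum $k_T$, pseudorapidity $\eta$ and azimuth $\phi$. Its transverse decay length is $\lambda_T=c\tau k_T/m$. Let $\Delta(\eta,\phi)$ be the total length in $r_T$ of its path through $V$. Since $e^{-x}\le\min[1,1/(\mathrm ex)]$, its probability of decaying in $V$ is

$$\int\frac{dr_T}{\lambda_T}\,e^{-r_T/\lambda_T}\le\Delta(\eta,\phi)\,\min\left\{\frac m{c\tau\,k_T},\ \frac1{\mathrm e\,r_T^{\min}}\right\}. \tag{20}$$

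Third, integrate over $y$ and over the overall azimuth, keeping $|q_T|$ and the rest-frame momentum fixed. This leaves $k_T$ unchanged and shifts the DP rapidity rigidly. Hence $dy=v\,d\eta$, where $v\le1$ is the laboratory velocity of the DP. With $dV=r_T\,r\,dr_T\,d\eta\,d\phi$,

$$\int\frac{dy\,d\phi}{2\pi}\,\Delta\le\int\frac{d\eta\,d\phi}{2\pi}\,\Delta=G. \tag{21}$$

This proves the second entry of Eq. (19).

Fourth, average $1/k_T$ over rest-frame directions. With the spacelike unit vector $n_\varphi=(0,\cos\varphi,\sin\varphi,0)$, one has

$$\frac1{k_T}=\frac12\int_0^{2\pi}d\varphi\ \delta(p_3\cdot n_\varphi).$$

In the rest frame, $n_\varphi=(n^0,\mathbf n)$ with $|\mathbf n|^2=1+(n^0)^2\ge1$. For isotropic emission, $p_3\cdot n_\varphi=\omega n^0-k\,\hat k\cdot\mathbf n$ is uniform on an interval of length $2k|\mathbf n|\ge2k$. The average of the delta function is thus at most $1/2k$, and for every $q_T$

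$$\left\langle\frac1{k_T}\right\rangle\le\frac\pi{2k}. \tag{22}$$

Integrating against $m f(\omega)$ gives $\pi W/2$, which completes the derivation. If the Lam–Tung relation is not assumed, the factor $\frac32$ becomes 3. All ratios in Eq. (17) then halve and remain above one.

Two numerical inputs are needed to apply Eq. (19).

- **The $Z$ peak.** At 14 TeV the $Z$ cross section of about 60 nb is spread over about seven units of rapidity [16]. We round the plateau height up to $\sigma'_Z=10$ nb.
- **Off-peak production.** The $\psi$ pair couples to hypercharge, so its mass spectrum roughly follows that of muon pairs. The measured dimuon cross sections are 0.39 nb for $30<Q<60$ GeV and 1.9 nb for $60<Q<120$ GeV, with about 1% more above [17]. The light pairs radiate less than those on the peak, and the heavy ones, including those from the $Z'$, are rare. We allow for both with a factor $K=1.3$. This factor is an estimate, and the LHC bounds scale linearly with it.

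The first entry of Eq. (19) then gives

$$\mathcal E\le\frac{3\pi}{4}KL\sigma'_Z\,G=9.2\times10^{10}\,G, \tag{23}$$

as used in Table I. To match the ideal $Z$ factory exposure, an HL-LHC detector would need $G\ge86$ m. This corresponds to a hermetic, perfectly efficient cylinder of radius and half-length 24 m.

The second entry gives $N\le1.35\times10^9\,\mathcal B\,\bar n$ for MATHUSLA100, as used in Table IV. It can be tested against the simulation of Ref. [5], which uses MATHUSLA40, on-shell $Z$ bosons and $N=3$. For that setup the bound is $\mathcal B\ge6\times10^{-8}/\bar n$, with $\bar n$ of order one. The simulated reach of $2\times10^{-7}$ respects the bound and lies within a factor of a few of it.

## VIII. Summary

We have extended the reach for long-lived dark photons from hidden radiation by using the decay $Z\to\psi\bar\psi A'$ at a $Z$ factory. At long lifetimes the signal is fixed by one moment of the spectrum, which we computed with full mass dependence. The same moment bounds the on-peak signal in any LHC decay volume, to all orders in the hidden coupling.

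For the benchmark of Ref. [4], and counting decays in the same way at both colliders, the $Z$ factory reaches $\epsilon_1\simeq(2\text{–}4)\times10^{-11}$ for masses of 2–30 GeV. It exceeds the 100 m MATHUSLA by at least 23 in lifetime and 1300 in production rate. A dilepton search with realistic efficiencies reaches $\epsilon_1\simeq(6\text{–}14)\times10^{-11}$ and still covers the regions of FACET, FASER(2) and MATHUSLA.

The absolute sensitivities are of leading order in $\alpha_F$, and the dilepton background has been estimated but not simulated. We have not treated $m_{A'}<2$ GeV, or light $\psi$ for which photon exchange dominates at the LHC. For $2m_\psi+m_{A'}>m_Z$ the $Z$ decay is closed, and the LHC searches are not superseded.

## References

[1] J. Alimena et al., arXiv:1903.04497.

[2] B. Holdom, Phys. Lett. B 166, 196 (1986).

[3] M. Du, Z. Liu and V. Q. Tran, arXiv:1912.00422.

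[4] M. Du, R. Fang, Z. Liu and V. Q. Tran, arXiv:2111.15503.

[5] C.-R. Chen and V. Q. Tran, arXiv:2605.03427.

[6] B. Aitken et al. (MATHUSLA), arXiv:2504.01999.

[7] FCC Collaboration, Feasibility Study Report, Vol. 1, arXiv:2505.00272.

[8] J. Liu, L.-T. Wang, X.-P. Wang and W. Xue, arXiv:1712.07237.

[9] Z. S. Wang and K. Wang, arXiv:1904.10661.

[10] D. V. Loi and V. Q. Tran, arXiv:2612.44276.

[11] R. Schäfer, F. Tillinger and S. Westhoff, arXiv:2202.11714.

[12] A. H. Hoang, J. H. Kühn and T. Teubner, arXiv:hep-ph/9505262.

[13] M. Buschmann, J. Kopp, J. Liu and P. A. N. Machado, arXiv:1505.07459.

[14] C. S. Lam and W.-K. Tung, Phys. Rev. D 21, 2712 (1980); P. Faccioli, C. Lourenço and J. Seixas, arXiv:1005.2601.

[15] S. Navas et al. (Particle Data Group), Phys. Rev. D 110, 030001 (2024).

[16] C. Anastasiou, L. Dixon, K. Melnikov and F. Petriello, arXiv:hep-ph/0312266.

[17] CMS Collaboration, JHEP 12 (2019) 059, arXiv:1812.10529.
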